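\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,textheight=650pt]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ap}{\mathcal{A}^{\mathrm{pen}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{asmp*}{Assumptions}

\title{A short proof of the pressure estimates\\ in density-constrained Mean Field Games}
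\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a variational Mean Field Game where the density of agents may not exceed a threshold, the multiplier of the constraint is a pressure. For a quadratic Hamiltonian on a convex domain, Lavenant and Santambrogio proved that there is a pressure which is $H^1$ in space when the costs are $H^1$, and bounded when they are $W^{1,q}$ with $q>d$. We give a short proof of their theorem. Sweeping out the excess of mass by an obstacle problem does not increase Wasserstein distances, and its effect on the potential energy is controlled by a static pressure. The constraint can therefore be replaced by an exact penalty, and the Hahn--Banach theorem yields a solution of the dual problem with the required bounds. No time discretization, entropic regularization or regularity theory for the Monge--Amp\`ere equation is needed.
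\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the regularity of the pressure in first-order Mean Field Games (MFG) with a density constraint. MFG, introduced in \cite{LL,HMC}, describe the Nash equilibria of a continuum of agents. In the model studied here the agents move in a convex domain of $\R^d$. They pay their kinetic energy, a running cost $V$ and a final cost $\Psi$, and their density has to stay below $1$. The multiplier of this constraint, called the pressure, acts as a toll on the saturated region. Convex duality only provides it as a measure, whereas an agent needs to integrate it along a curve. This is why its regularity matters.

Cardaliaguet, M\'esz\'aros and Santambrogio \cite{CMS} set up the duality theory on the torus and obtained, for regular data, a pressure in $L^2_{t,loc}BV_x$. For the quadratic Hamiltonian, Lavenant and Santambrogio \cite{LS} reached $L^\infty_tH^1_x$ when $V\in H^1$ and $L^\infty$ when $V\in W^{1,q}$, $q>d$, together with similar bounds on the part of the pressure carried by the final time. We refer to \cite[Section 1.2]{LS} for the consequences on the value function and on Lagrangian equilibria, and to \cite{Notes} for an account of the subject.

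The proof in \cite{LS}, the only one we know of, discretizes time and adds an entropy. It then uses the regularity theory of the Monge--Amp\`ere equation to obtain an elliptic inequality for the discrete pressures, and runs Moser iterations. The return to continuous time requires the convergence of the discrete problems, adapted from \cite{LS0}, the construction and compactness of approximate value functions, and the duality theorem of \cite{CMS}.

We prove the same statement (Theorem \ref{theo_main}) without approximating the problem and without studying its minimizers. We first describe a convex set of functions which satisfy the desired bounds, and then show that it contains an optimal pressure. The running and final pressures are handled together. Apart from textbook analysis, we only use the classical facts on optimal transport recalled in Proposition \ref{prop_OT} and Theorem \ref{theo_curves}. In particular the absence of a duality gap is proved along the way.

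Our main tool is the partial balayage of potential theory \cite{GS}, with Neumann boundary conditions. We show that it does not increase the distance $W_2$. This is natural, since it is the ``mesa'' limit of porous medium flows \cite{CF}, which have this property \cite{Otto}. The direct proof given here rests on a lemma of Di Marino and M\'esz\'aros \cite[Lemma 2.1]{DMM}, whose argument we reproduce. The partial balayage differs from the $W_2$-projection onto $\{\rho\leqslant1\}$, whose non-expansiveness was established only recently (see \cite{Prox} and the work of Han and Zhu cited there) and is not used here. Our static pressures are those of crowd motion \cite{MRS,DMM}, and we bound them by Stampacchia's truncation method \cite{St}. Exact penalization is a standard principle in optimization \cite{Clarke}, and the idea of deforming a whole curve by a contraction is already behind the flow interchange estimates of \cite{LS0}. Our contribution is to combine the balayage with the static pressures into an exact penalty (Theorem \ref{theo_exact}), and to read the regularity from it.

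After an informal description of the argument, Section \ref{sec_not} fixes the setting, states the theorem and defines the penalized problem. Section \ref{sec_est} contains the estimates, and Section \ref{sec_dual} deduces the theorem by duality.

\subsection{Heuristic derivation of the estimates}

This paragraph is only a guide to the proofs, and we take $\Psi=0$ in it. Restricting the pressure to a convex set $S$ in the dual problem amounts, in the primal one, to allowing any density $f$ and charging at each instant the fine $\sup_{p\in S}\int p\,(f-1)$. So $S$ should contain an optimal pressure if it is never profitable to pay this fine rather than to obey the constraint.

Given $f$, sweep out its excess of mass by solving
\[
\mu=f+\Delta u,\qquad 0\leqslant\mu\leqslant1,\qquad u\geqslant0,\qquad u\,(1-\mu)=0 .
\]
Done at every instant, this operation does not increase the kinetic energy. To estimate the potential energy, take $p\geqslant0$ vanishing outside $\{\mu=1\}$ and such that $\Delta(p+V)\leqslant0$ on this set. Then
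\[
\int V(\mu-f)=\int u\,\Delta V\leqslant-\int u\,\Delta p=\int p\,(f-\mu)=\int p\,(f-1).
\]
Hence the fine is high enough as soon as $S$ contains one such $p$ for each $\mu$. The smallest one solves an obstacle problem, and elementary elliptic estimates bound it independently of $\mu$.

\section{Notations, optimal transport and the variational problems}\label{sec_not}

Throughout, $\Omega\subset\R^d$ is the closure of a bounded open convex set and $Q=(0,1)\times\mathring\Omega$. Unless otherwise indicated, $\int$ and $\iint$ are Lebesgue integrals over $\Omega$ and $Q$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. Absolutely continuous measures are identified with their densities, and $f_t$ stands for $f(t,\cdot)$.

\subsection{The Wasserstein space}

If $\mu,\nu$ are positive measures on $\Omega$ with the same finite mass, $W_2^2(\mu,\nu)$ is the least value of $\int_{\Omega\times\Omega}|x-y|^2\dd\gamma$ over the measures $\gamma$ with marginals $\mu$ and $\nu$. The results quoted below are usually stated for mass $1$ and extend to any mass by scaling. The first one gathers Kantorovich duality, Brenier's theorem and McCann's bound on displacement interpolations; see \cite{McCann} and \cite[Sections 1.2, 1.3 and 7.3]{OTAM}.

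\begin{prop}\label{prop_OT}
Let $0\leqslant\mu,\nu\leqslant1$ have the same mass. There are Lipschitz functions $\varphi,\psi$ on $\Omega$, the Kantorovich potentials, such that:
\begin{enumerate}
\item $\int\varphi f+\int\psi g\leqslant\frac12W_2^2(f,g)$ for all densities $f,g$ of equal mass, with equality for $(f,g)=(\mu,\nu)$;
\item for $s\in[0,1]$, the image measures $(\Id-s\nabla\varphi)\#\mu$ and $(\Id-s\nabla\psi)\#\nu$ are concentrated on $\Omega$ and have densities at most $1$.
\end{enumerate}
\end{prop}

\subsection{Absolutely continuous curves in the Wasserstein space}

By a \emph{curve} we mean a weakly continuous family $(\rho_t)_{t\in[0,1]}$ of positive measures on $\Omega$ with constant mass. Its kinetic energy is $\frac12\int_0^1|\dot\rho_t|^2\dd t$, where $|\dot\rho_t|=\lim_{h\to0}W_2(\rho_{t+h},\rho_t)/|h|$. It is $+\infty$ by convention if the curve is not absolutely continuous for $W_2$. For a function $f\geqslant0$ and a vector field $w$ on $Q$ we set
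\[
E(f,w):=\iint\frac{|w|^2}{2f},
\]
with $0/0=0$ and $a/0=+\infty$ for $a>0$. This functional is jointly convex. We write $e_t(\gamma)=\gamma(t)$. For the next result, see \cite[Theorems 8.2.1 and 8.3.1]{AGS} and \cite{Lisini}.

\begin{theo}\label{theo_curves}
The kinetic energy of a curve $\rho$ with bounded density equals each of the following quantities, with $\min\emptyset=+\infty$:
\begin{enumerate}
\item the minimum of $E(\rho,w)$ over the $w\in L^2(Q,\R^d)$ such that $\dr_t\rho+\nabla\cdot w=0$ in $(0,1)\times\R^d$, where $\rho$ and $w$ are extended by $0$ outside $\Omega$;
\item the minimum of $\frac12\int\big(\int_0^1|\dot\gamma|^2\dd t\big)\dd\eta(\gamma)$ over the positive measures $\eta$ on $H^1([0,1],\Omega)$ such that $e_t\#\eta=\rho_t$ for all $t$.
\end{enumerate}
\end{theo}

\subsection{Primal and dual problem}

The setting is that of \cite{LS}.

\begin{asmp*}
The convex set $\Omega$ has volume $|\Omega|>1$. The costs $V,\Psi\in H^1(\Omega)$ are nonnegative. The initial datum $\bar\rho_0$ is a probability density with $\bar\rho_0\leqslant1$.
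\end{asmp*}

For a curve $\rho$ of any mass such that $\rho_t\leqslant1$ for all $t$, let
\[
\A(\rho):=\frac12\int_0^1|\dot\rho_t|^2\dd t+\iint V\rho+\int\Psi\rho_1 .
\]

\begin{defi}
The primal problem is to minimize $\A$ over the curves with $\rho_0=\bar\rho_0$ and $\rho_t\leqslant1$ for all $t$. Its value is denoted by $m$.
\end{defi}

\noindent We have $0\leqslant m<+\infty$, as the constant curve is admissible.

\begin{defi}
Let $\K$ be the set of pairs $(\phi,P)$, where $\phi\in\BV(Q)\cap L^2([0,1],H^1(\Omega))$ and $P$ is a finite positive measure on $[0,1]\times\Omega$, such that
\begin{equation}\label{eq_HJ}
\iint\Big(\phi\,\dr_tg+\frac12g|\nabla\phi|^2\Big)+\int g_0\,\phi(0^+,\cdot)\leqslant\iint gV+\int g_1\Psi+\int_{[0,1]\times\Omega}g\dd P
\end{equation}
for every smooth $g\geqslant0$ on $[0,1]\times\Omega$. The dual problem is to maximize over $\K$ the functional
\[
\B(\phi,P):=\int\phi(0^+,\cdot)\,\bar\rho_0-P([0,1]\times\Omega).
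\]
\end{defi}

\noindent Here $\phi(0^+,\cdot)\in L^1(\Omega)$ is the trace of $\phi$. Condition \eqref{eq_HJ} is the weak form of $-\dr_t\phi+\frac12|\nabla\phi|^2\leqslant V+P$ with $\phi(1^+,\cdot)=\Psi$. The result we prove is the main theorem of \cite{LS}, with $L^\infty$ bounds that are linear in the data.

\begin{theo}\label{theo_main}
The dual problem has value $m$, and it has a solution $(\bar\phi,\bar P)$ of the form
\[
\bar P=\bar p(t,x)\dd t\dd x+\delta_{t=1}\otimes\bar P_1(x)\dd x
\]
with the following properties, where $C_q$ depends only on $\Omega$ and $q$.
\begin{itemize}
\item For a.e.\ $t$, $\bar p_t\in H^1(\Omega)$ and $\|\nabla\bar p_t\|_2\leqslant\|\nabla V\|_2$. If $V\in W^{1,q}(\Omega)$ with $q>d$, then $\|\bar p\|_{L^\infty(Q)}\leqslant C_q\|\nabla V\|_q$.
\item $\bar P_1\in H^1(\Omega)$ and $\|\nabla\bar P_1\|_2\leqslant\|\nabla\Psi\|_2$. If $\Psi\in W^{1,q}(\Omega)$ with $q>d$, then $\|\bar P_1\|_\infty\leqslant C_q\|\nabla\Psi\|_q$.
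\end{itemize}
\end{theo}

\subsection{The penalized problem}

Set $\hat\rho:=(1+\bar\rho_0)/2$ and $M:=\int\hat\rho=(1+|\Omega|)/2<|\Omega|$. For $0\leqslant\mu\leqslant1$, consider the closed convex cone
\[
H^1_\mu:=\{z\in H^1(\Omega)\ :\ z\geqslant0,\ z\,(1-\mu)=0\text{ a.e.}\}.
\]
If $\int\mu\leqslant M$, its elements vanish on a set of measure at least $|\Omega|-M$. They thus satisfy the Poincar\'e and Sobolev inequalities
\begin{equation}\label{eq_Sob}
\|z\|_2\leqslant C\|\nabla z\|_2,\qquad\|z\|_{d/(d-1)}\leqslant C\|\nabla z\|_1\quad(\text{if }d\geqslant2),
\end{equation}
with $C$ depending only on $\Omega$. In particular the following definition makes sense.

\begin{defi}
Let $U\in H^1(\Omega)$. For $0\leqslant\mu\leqslant1$ with $\int\mu\leqslant M$, the \emph{static pressure} $p_{\mu,U}$ is the minimizer of $\int|\nabla(p+U)|^2$ over $p\in H^1_\mu$. We denote by $S_U$ the closed convex hull, in $L^2(\Omega)$, of all the $p_{\mu,U}$ as $\mu$ varies.
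\end{defi}

\noindent Taking $\mu=0$ shows that $0\in S_U$. To treat the final time along with the others, we work in $\LL:=L^2(Q)\times L^2(\Omega)$, with scalar product $\langle\cdot,\cdot\rangle$. A function $f\in C([0,1],L^2(\Omega))$ is identified with $(f,f_1)\in\LL$. We put $c:=(V,\Psi)$, so that $\langle c,f\rangle=\iint Vf+\int\Psi f_1$, and
\[
\Sc:=\{(p,P_1)\in\LL\ :\ p_t\in S_V\text{ for a.e. }t,\ P_1\in S_\Psi\},\qquad\sigma(h):=\sup_{\pi\in\Sc}\langle\pi,h\rangle .
\]
The set $\Sc$ is closed and convex, and $\sigma\geqslant0$. Our competitors will be taken in the convex set
\[
\F:=\{f\in H^1([0,1],L^2(\Omega))\cap L^\infty(Q)\ :\ f\geqslant0,\ \ \bar\rho_0\leqslant f_0\leqslant\hat\rho\}.
\]
We allow some extra initial mass so that $\F$ contains a function bounded away from zero, namely $\hat\rho$. For $f\in\F$ of constant mass, the penalized functional is
\[
\Ap(f):=\frac12\int_0^1|\dot f_t|^2\dd t+\langle c,f\rangle+\sigma(f-1).
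\]

\section{Estimates on the penalized problem}\label{sec_est}

\subsection{Regularity of the static pressures}

\begin{lm}\label{lm_static}
Every $p\in S_U$ is nonnegative, belongs to $H^1(\Omega)$, and satisfies $\|p\|_2\leqslant C\|\nabla U\|_2$ and $\|\nabla p\|_2\leqslant\|\nabla U\|_2$. If $U\in W^{1,q}(\Omega)$ with $q>d$, then $\|p\|_\infty\leqslant C_q\|\nabla U\|_q$.
\end{lm}

\begin{proof}
These conditions define a closed convex subset of $L^2(\Omega)$, so we may assume $p=p_{\mu,U}$. Let $k\geqslant0$ and $A_k:=\{p>k\}$. Since $p+\eps(p-k)_+\in H^1_\mu$ for $|\eps|\leqslant1$, minimality gives $\int_{A_k}\nabla p\cdot\nabla(p+U)=0$, whence
\begin{equation}\label{eq_level}
\|\nabla p\|_{L^2(A_k)}\leqslant\|\nabla U\|_{L^2(A_k)} .
\end{equation}
The case $k=0$ and \eqref{eq_Sob} give the first two bounds.

Let $q>d\geqslant2$, $\delta:=1/d-1/q>0$ and $y(k):=\int(p-k)_+$. By H\"older's inequality, \eqref{eq_Sob} and \eqref{eq_level},
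\[
y(k)\leqslant C|A_k|^{1/d}\int_{A_k}|\nabla p|\leqslant C|A_k|^{1/d+1/2}\|\nabla U\|_{L^2(A_k)}\leqslant B|A_k|^{1+\delta},\qquad B:=C\|\nabla U\|_q .
\]
We may assume $B>0$. The function $y$ is Lipschitz with $y'(k)=-|A_k|$ a.e. So, as long as $y>0$, the derivative of $y^{\delta/(1+\delta)}$ is at most $-\frac{\delta}{1+\delta}B^{-1/(1+\delta)}$. As $y(0)\leqslant B|\Omega|^{1+\delta}$, it follows that $y$ vanishes at $k=(1+1/\delta)|\Omega|^\delta B$. This is the $L^\infty$ bound.

If $d=1$, let $I$ be a connected component of $\{p>0\}$. Variations supported inside $I$ show that $(p+U)'$ equals a constant $\kappa$ on $I$, and the variations $p\pm\eps p\mathbf 1_I$ give $\kappa\int_Ip'=0$. Thus $\kappa^2|I|=\kappa\int_IU'$, and $\int_I|p'|\leqslant|\kappa||I|+\int_I|U'|\leqslant2\|U'\|_1$. Since $p$ vanishes at an endpoint of $I$, we get $\|p\|_\infty\leqslant2\|U'\|_1$, which is enough.
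\end{proof}

\subsection{Sweeping out the excess of mass}

\begin{lm}\label{lm_bal}
Let $f\in L^2(\Omega)$ with $f\geqslant0$ and $\int f<|\Omega|$. There are $0\leqslant\mu\leqslant1$ and $u\in H^1_\mu$ such that
\begin{equation}\label{eq_bal}
\int\zeta\,(f-\mu)=\int\nabla u\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
\end{lm}

\begin{proof}
Let $J(u):=\int\big(\frac12|\nabla u|^2+u_+-fu\big)$ on $H^1(\Omega)$. We have $J(u_+)\leqslant J(u)$, and $J$ is coercive on $\{u\geqslant0\}$ by the Poincar\'e--Wirtinger inequality, because $\int(1-f)>0$. Hence $J$ has a minimizer $u\geqslant0$. Put $\ell(\zeta):=\int(f\zeta-\nabla u\cdot\nabla\zeta)$. From $J(u+\eps\zeta)\geqslant J(u)$ and $(u+\eps\zeta)_+\leqslant u+\eps\zeta_+$ we get, as $\eps\downarrow0$, that $\ell(\zeta)\leqslant\int\zeta_+$ for all $\zeta$. Therefore $\ell(\zeta)=\int\mu\zeta$ for some $0\leqslant\mu\leqslant1$, which is \eqref{eq_bal}. Comparing $u$ with $(1\pm\eps)u$ gives $\ell(u)=\int u$, that is, $u\,(1-\mu)=0$.
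\end{proof}

We call $\mu$ a \emph{balayage} of $f$. It has the same mass as $f$ (take $\zeta=1$), and a density $f\leqslant1$ is a balayage of itself (take $u=0$).

\begin{prop}\label{prop_contr}
Let $f,g$ be as in Lemma \ref{lm_bal}, with the same mass, and let $\mu,\nu$ be balayages of $f,g$. Then $W_2(\mu,\nu)\leqslant W_2(f,g)$.
\end{prop}

\begin{proof}
Let $u\in H^1_\mu$ and $v\in H^1_\nu$ be the functions in \eqref{eq_bal}, and let $\varphi,\psi$ be Kantorovich potentials for $(\mu,\nu)$. Then
\[
\frac12W_2^2(f,g)\geqslant\int\varphi f+\int\psi g=\frac12W_2^2(\mu,\nu)+\int\nabla u\cdot\nabla\varphi+\int\nabla v\cdot\nabla\psi .
\]
By symmetry it is enough to show that $\int\nabla u\cdot\nabla\varphi\geqslant0$, for which we follow \cite{DMM}. Let $T_s:=\Id-s\nabla\varphi$ and $\mu_s:=T_s\#\mu\leqslant1$. For smooth $\zeta$,
\[
\int\zeta\,(\mu-\mu_s)=\int_0^sI_\zeta(r)\dd r,\qquad\text{where }I_\zeta(r):=\int(\nabla\zeta\circ T_r)\cdot\nabla\varphi\;\mu ,
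\]
and $I_\zeta$ is continuous. Since $\mu_r\leqslant1$, we have $|I_\zeta(r)|\leqslant\|\nabla\zeta\|_2\|\nabla\varphi\|_2$ for all $r$. By density, the identity and the continuity of $I_\zeta$ extend to every $\zeta\in H^1(\Omega)$. Now $\int u\mu_s\leqslant\int u=\int u\mu$, so letting $s\downarrow0$ gives $I_u(0)\geqslant0$. Finally $I_u(0)=\int\nabla u\cdot\nabla\varphi$, because $\nabla u=0$ a.e.\ on $\{\mu<1\}$.
\end{proof}

\subsection{Exactness of the penalty}

\begin{theo}\label{theo_exact}
For every $f\in\F$ of constant mass, $\Ap(f)\geqslant m$.
\end{theo}

\begin{proof}
We may assume that $f$ has finite kinetic energy. Its mass is at most $M$. Let $\mu_t$ be a balayage of $f_t$, with $\mu_0=f_0$. By Proposition \ref{prop_contr}, $(\mu_t)$ is a curve whose kinetic energy is at most that of $f$.

Fix $t$ and $U\in\{V,\Psi\}$. Let $u\in H^1_{\mu_t}$ be given by \eqref{eq_bal}, and let $p:=p_{\mu_t,U}$. Since $p+\eps u\in H^1_{\mu_t}$ for $\eps>0$, the minimality of $p$ yields
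\[
0\leqslant\int\nabla u\cdot\nabla(p+U)=\int(p+U)(f_t-\mu_t).
\]
As $p\mu_t=p$, we obtain
\begin{equation}\label{eq_fine}
\int U\mu_t\leqslant\int Uf_t+\sup_{p\in S_U}\int p\,(f_t-1).
\end{equation}
Integrate \eqref{eq_fine} in time for $U=V$, and add \eqref{eq_fine} at $t=1$ for $U=\Psi$. The suprema add up to $\sigma(f-1)$: indeed $t\mapsto f_t$ is continuous in $L^2(\Omega)$ and $S_V$ is bounded, so they are approached by pressures which are piecewise constant in time. Hence $\A(\mu)\leqslant\Ap(f)$.

It remains to discard the extra mass. Let $\eta$ be optimal for $\mu$ in Theorem \ref{theo_curves}(2). Let $\eta'\leqslant\eta$ have density $\gamma\mapsto(\bar\rho_0/f_0)(\gamma(0))$ with respect to $\eta$, and put $\rho_t:=e_t\#\eta'$. Then $\rho_0=\bar\rho_0$ and $\rho_t\leqslant\mu_t\leqslant1$, and the kinetic energy of $\rho$ is at most that of $\mu$. Since $V,\Psi\geqslant0$, we conclude that $m\leqslant\A(\rho)\leqslant\A(\mu)$.
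\end{proof}

\section{Back to the dual problem}\label{sec_dual}

\subsection{Upper bound on the dual value}

The easy half of the duality follows by mollification, as in \cite{CMS}. We give the argument because the assumptions of that paper differ from ours.

\begin{prop}\label{prop_weak}
For every $(\phi,P)\in\K$ we have $\B(\phi,P)\leqslant m$.
\end{prop}

\begin{proof}
Let $\rho$ be admissible with $\A(\rho)<+\infty$, and let $w$ be optimal in Theorem \ref{theo_curves}(1). Extend $(\rho,w)$ by $(\rho_0,0)$ for $t<0$ and by $(\rho_1,0)$ for $t>1$. We may assume that $\Omega$ contains a ball $B(0,r)$. Let $(g^\eps,z^\eps)$ be the convolution of
\[
(t,x)\mapsto(1-\eps)^{-d}\big(\rho,\,(1-\eps)w\big)\Big(t,\frac{x}{1-\eps}\Big)
\]
with a space-time mollifier supported in the ball of radius $\eps r/2$. This pair is smooth, solves the continuity equation, and vanishes near $\dr\Omega$ by convexity. Moreover $0\leqslant g^\eps\leqslant(1-\eps)^{-d}$, and $E(g^\eps,z^\eps)\leqslant E(\rho,w)$ by Jensen's inequality. Therefore
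\[
\iint\Big(\phi\,\dr_tg^\eps+\frac12g^\eps|\nabla\phi|^2\Big)=\iint\Big(z^\eps\cdot\nabla\phi+\frac12g^\eps|\nabla\phi|^2\Big)\geqslant-E(\rho,w),
\]
and \eqref{eq_HJ} gives
\[
\int g^\eps_0\,\phi(0^+,\cdot)-(1-\eps)^{-d}P([0,1]\times\Omega)\leqslant E(\rho,w)+\iint g^\eps V+\int g^\eps_1\Psi .
\]
For each $t$, $g^\eps_t\to\rho_t$ weakly as measures, hence weakly-* in $L^\infty(\Omega)$. In the limit, $\B(\phi,P)\leqslant\A(\rho)$.
\end{proof}

\subsection{Construction of a solution}

Let $\HH:=L^2([0,1],H^1(\Omega))$, with the equivalent Hilbert norm $\|\xi\|^2=\int_0^1(\int\xi_t)^2\dd t+\iint|\nabla\xi|^2$. For $\phi\in\HH$ and $\pi\in\LL$, we consider on $H^1([0,1],L^2(\Omega))\cap L^\infty(Q)$ the linear form
\[
\Lambda_{\phi,\pi}(f):=\langle c+\pi,f\rangle-\iint\Big(\phi\,\dr_tf+\frac12f|\nabla\phi|^2\Big).
\]

\begin{prop}\label{prop_HB}
There are $\bar\phi\in\HH$ and $\bar\pi\in\Sc$ such that
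\begin{equation}\label{eq_mult}
\Lambda_{\bar\phi,\bar\pi}(f)\geqslant m+\langle\bar\pi,1\rangle\qquad\text{for all }f\in\F .
\end{equation}
\end{prop}

\begin{proof}
For $f\in\F$ and $w\in L^2(Q,\R^d)$, define $D(f,w)\in\HH^*$ by $\xi\mapsto\iint(\xi\,\dr_tf-w\cdot\nabla\xi)$. The function
\[
G(s,h):=\inf\big\{E(f,w)+\langle c,f\rangle+\sigma(f-1+h)\ :\ f\in\F,\ D(f,w)=s\big\}
\]
is convex on $\HH^*\times\LL$, with values in $[0,+\infty]$. If $D(f,w)=0$, then $f$ has constant mass and $(f,w)$ solves the continuity equation. So $G(0,0)\geqslant m$ by Theorems \ref{theo_curves}(1) and \ref{theo_exact}.

Next, $G$ is bounded near the origin. Indeed, by the Riesz theorem, any $s\in\HH^*$ can be written as $\xi\mapsto\iint(a(t)\xi-w\cdot\nabla\xi)$ with $\|a\|_{L^2(0,1)}^2+\|w\|_{L^2(Q)}^2=\|s\|^2$. If $\|s\|\leqslant\frac14$, the function $f_t:=\hat\rho+\int_0^ta$ takes values in $[\frac14,\frac54]$, belongs to $\F$, and satisfies $D(f,w)=s$ and $E(f,w)\leqslant2\|s\|^2$. Moreover $\sigma$ is bounded on bounded sets, since $\Sc$ is bounded by Lemma \ref{lm_static}.

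By the Hahn--Banach theorem, a convex function which is bounded near a point has a subgradient at this point \cite[Chapter I, Propositions 2.5 and 5.2]{ET}. Hence there is $(\bar\phi,\bar\pi)\in\HH\times\LL$ such that, for all $f\in\F$, $w\in L^2(Q,\R^d)$ and $h\in\LL$,
\[
E(f,w)+\langle c,f\rangle+\sigma(f-1+h)\geqslant m+\iint(\bar\phi\,\dr_tf-w\cdot\nabla\bar\phi)+\langle\bar\pi,h\rangle .
\]
With $(f,w)=(\hat\rho,0)$ we see that $\sigma-\langle\bar\pi,\cdot\rangle$ is bounded below, hence nonnegative by homogeneity. As $\Sc$ is closed and convex, this means that $\bar\pi\in\Sc$. The choice $h=1-f$, $w=-f\nabla\bar\phi$ gives \eqref{eq_mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Take $\bar\phi$ and $\bar\pi=(\bar p,\bar P_1)$ from Proposition \ref{prop_HB}, define $\bar P$ as in the statement, and write $\Lambda=\Lambda_{\bar\phi,\bar\pi}$. Since $\bar\pi\in\Sc$, Lemma \ref{lm_static} shows that $\bar P$ is a finite positive measure and gives all the announced bounds. By Proposition \ref{prop_weak}, we only have to check that $(\bar\phi,\bar P)\in\K$ and $\B(\bar\phi,\bar P)\geqslant m$. This is done by three choices of $f$ in \eqref{eq_mult}, whose right-hand side is nonnegative.

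First, let $g\in C^\infty_c(Q)$ with $|g|\leqslant\frac12$. Then $\hat\rho\pm g\in\F$, so $|\Lambda(g)|\leqslant\Lambda(\hat\rho)$. Thus the distribution $\dr_t\bar\phi+V+\bar p-\frac12|\nabla\bar\phi|^2$ is a finite measure on $Q$, and $\bar\phi\in\BV(Q)$. In particular $\frac1\eps\int_0^\eps\bar\phi_t\dd t\to\bar\phi(0^+,\cdot)$ in $L^1(\Omega)$. With $\chi_\eps(t):=(1-t/\eps)_+$, it follows that
\begin{equation}\label{eq_trace}
\lim_{\eps\to0}\Lambda(\chi_\eps g)=\int g_0\,\bar\phi(0^+,\cdot)\qquad\text{whenever }g,\ \dr_tg\in L^\infty(Q).
\end{equation}

Second, let $g\geqslant0$ be smooth on $[0,1]\times\Omega$. Then $\bar\rho_0+R(1-\chi_\eps)g\in\F$ for all $R>0$, and letting $R\to+\infty$ gives $\Lambda(g)\geqslant\Lambda(\chi_\eps g)$. By \eqref{eq_trace}, $\Lambda(g)\geqslant\int g_0\,\bar\phi(0^+,\cdot)$. This is exactly \eqref{eq_HJ}, so $(\bar\phi,\bar P)\in\K$.

Third, $\chi_\eps\bar\rho_0\in\F$. By \eqref{eq_mult} and \eqref{eq_trace},
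\[
\int\bar\phi(0^+,\cdot)\,\bar\rho_0\geqslant m+\langle\bar\pi,1\rangle=m+\bar P([0,1]\times\Omega),
\]
that is, $\B(\bar\phi,\bar P)\geqslant m$.
\end{proof}

\end{document}
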